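\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[authoryear]{natbib}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Prob{\mathbb{P}}
\newcommand\Exp{\mathbb{E}}
\newcommand\ind{\mathbb{I}}
\newcommand\Db{\mathbb{D}}
\newcommand\Ac{\mathcal{A}}
\newcommand\eps{\varepsilon}
\newcommand{\vect}[1]{\mathbf{#1}}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Stability of associativity and optimal tests for Archimedeanity in copula models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the associativity equation is stable in the sense of Hyers and Ulam on the class of copulas. If a bivariate copula is associative up to an error $\delta$, then it lies within uniform distance $K\delta$ of the Archimedean class, where $K$ is an absolute constant. The linear order is best possible, and no smoothness, symmetry or tail condition is required. The approximating copula is constructed explicitly, and the result extends to every dimension. As a consequence, the Kolmogorov-Smirnov test for associativity is minimax rate optimal for the hypothesis of Archimedeanity. We also obtain an explicit Archimedean estimator which is uniformly $\sqrt n$-consistent in every dimension.
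\end{abstract}

\section{Introduction}

The dependence structure of a $d$-dimensional distribution with continuous margins is described by a unique copula $C$ [see \cite{sklar1959} or \cite{nelsen2006}]. A continuous function $\psi:[0,\infty]\to[0,1]$ with $\psi(0)=1$ and $\psi(\infty)=0$ is called a \textit{generator} if it is nonincreasing, and strictly decreasing where it is positive. A copula $A$ is \textit{Archimedean} if, for some generator $\psi$,
\begin{align}\label{arch}
A(\psi(x_1),\dots,\psi(x_d))=\psi(x_1+\dots+x_d)\quad\text{for all } x_1,\dots,x_d\in[0,\infty].
\end{align}
We write $\Ac_d$ for the class of these copulas and $\dist(C,\Ac_d)=\inf_{A\in\Ac_d}\|C-A\|_\infty$. Archimedean models are popular because they reduce a function of $d$ variables to a function of one variable. Their nonparametric estimation through the Kendall distribution was developed by \cite{genest1993} and \cite{genest2011}, and the identifiability underlying this approach has recently been established in all dimensions by \cite{dietrich2026}.

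For $d=2$ the class can be described without reference to a generator. By a theorem of \cite{ling1965}, a copula is Archimedean if and only if it is associative and satisfies $C(u,u)<u$ on $(0,1)$. Statistics for associativity were studied by \cite{gonzalez2010} and \cite{jaworski2010}, and \cite{buecher2012} developed a consistent bootstrap test for Archimedeanity. Their Kolmogorov-Smirnov statistic is based on an estimate of the \textit{associativity defect}
\begin{align}\label{defect}
\delta(C)=\sup_{x,y,z\in[0,1]}\big|C(x,C(y,z))-C(C(x,y),z)\big|.
\end{align}

The defect measures the violation of an identity. The quality of an Archimedean model, however, is measured by $\dist(C,\Ac_2)$, and the known link between the two quantities is only qualitative. \cite{klement2001} showed that the associative copulas form the closure of $\Ac_2$. By compactness it follows that $\delta(C_k)\to0$ if and only if $\dist(C_k,\Ac_2)\to0$. This leaves three questions unanswered. First, how good is the best Archimedean approximation of a copula with a given defect? Second, how can such an approximation be found? Third, can a test for associativity overlook alternatives which some other test would detect? The first question is the stability problem of \cite{hyers1941} and Ulam for the associativity equation. We are not aware of any earlier bound, at any rate. The closest work seems to be that of \cite{alsina1988}, who study pairs of uniformly close copulas which are both exactly associative.

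This paper answers all three questions. Our main result is that
\[
\tfrac14\,\delta(C)\le \dist(C,\Ac_2)\le K\,\delta(C)
\]
for every bivariate copula, with an absolute constant $K$. The classical construction of a generator, by repeated square roots and binary expansions, commits one error for each binary digit and does not give such a bound. Moreover, $C$ need not be symmetric, and its partial derivatives may be arbitrarily small. We therefore measure errors by counting multiples of a small element, as in the theory of ordered semigroups of \cite{hoelder1901}, with an element adapted to the level under consideration. The errors are then prevented from accumulating by a doubling argument. This argument is in the spirit of \cite{hyers1941} and of the shadowing property of expanding circle maps.

In Section \ref{sec:asso} we prove the bivariate result. Section \ref{sec:arch} extends it to arbitrary dimension. In Section \ref{sec:stat} we derive finite sample guarantees for tests and estimators, and we show that the test of \cite{buecher2012} attains the optimal separation rate.

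\section{Measuring Associativity}\label{sec:asso}

\subsection{The stability theorem}

A \textit{quasi-copula} is a function $Q:[0,1]^2\to[0,1]$ which is nondecreasing and $1$-Lipschitz in each argument and satisfies $Q(u,1)=Q(1,u)=u$. Every bivariate copula is a quasi-copula. For a quasi-copula $Q$ and any function $Q':[0,1]^2\to[0,1]$ the Lipschitz property of $Q$ gives
\begin{align}\label{lip}
|\delta(Q')-\delta(Q)|\le 4\|Q'-Q\|_\infty .
\end{align}
Throughout, $K$ denotes an absolute constant whose value may change from line to line.

\begin{theorem}\label{main}
Every quasi-copula $Q$ satisfies
\[
\tfrac14\,\delta(Q)\le\dist(Q,\Ac_2)\le K\,\delta(Q).
\]
\end{theorem}

The essential step is the following proposition, which is proved in Sections \ref{sec:count}--\ref{sec:gen}.

\begin{prop}\label{gen}
For every quasi-copula $Q$ and every $\lambda\in(0,1)$, the construction in Section \ref{sec:gen} yields a decreasing homeomorphism $\psi_0:[0,\infty]\to[0,1]$ such that
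\[
\sup_{s,t\ge0}\big|Q(\psi_0(s),\psi_0(t))-\psi_0(s+t)\big|\le K(\delta(Q)+\lambda).
\]
\end{prop}

\noindent\textbf{Proof of Theorem \ref{main}.}
The lower bound follows from \eqref{lip}, because $\delta$ vanishes on $\Ac_2$. For the upper bound let $\eta$ denote the supremum in Proposition \ref{gen}. For $0\le r\le s$ we have
\begin{align*}
\psi_0(s)-\psi_0(s+r)&\le Q(\psi_0(s-r),\psi_0(r))-Q(\psi_0(s),\psi_0(r))+2\eta\\
&\le\psi_0(s-r)-\psi_0(s)+2\eta .
\end{align*}
Thus $\psi_0$ is approximately convex [cf.\ \cite{hyers1952}]. Let $\ell$ be a chord of $\psi_0$ over a compact interval, and suppose that $\psi_0-\ell$ attains its maximum $M$ on this interval at $s$. Taking for $r$ the distance from $s$ to the nearer endpoint gives $2M\le M+2\eta$. Hence the greatest convex minorant $\psi$ of $\psi_0$, which is the infimum of the chords, satisfies $\psi_0-2\eta\le\psi\le\psi_0$.

The function $\psi$ is nonnegative and tends to $0$ at infinity. It is continuous at $0$ with $\psi(0)=1$, since for every $\kappa>0$ the convex function $(1-\kappa-Ns)_+$ lies below $\psi_0$ if $N$ is large. So $\psi$ is a convex generator, and \eqref{arch} defines a copula $A\in\Ac_2$ [Theorem 4.1.4 in \cite{nelsen2006}]. Finally,
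\[
|Q(\psi(s),\psi(t))-\psi(s+t)|\le 4\eta+\eta+2\eta ,
\]
so that $\|Q-A\|_\infty\le7\eta$. The assertion follows as $\lambda\to0$. \qed

\begin{remark}
The exponent changes for the Cram\'er-von-Mises functional. Let $H(x,y,z)$ denote the difference in \eqref{defect}. It is $1$-Lipschitz in each variable, so $|H|\ge\delta(C)/2$ on a cube of side $\delta(C)/6$. Theorem \ref{main} therefore gives
\[
\dist(C,\Ac_2)\le K\|H\|_{L^2}^{2/5}.
\]
The exponent $2/5$ is sharp. For the ordinal sum of a fixed non-associative copula on $[0,h]$ and the minimum copula on $[h,1]$, the function $H$ vanishes outside $[0,h]^3$. Hence $\delta(C)$ is proportional to $h$, while $\|H\|_{L^2}$ is proportional to $h^{5/2}$.
\end{remark}

\subsection{A counting distance}\label{sec:count}

For the rest of Section \ref{sec:asso} fix $Q$ and $\lambda$, and put
\[
Q_\lambda(u,v)=(1-\lambda)Q(u,v)+\lambda uv,\qquad x\oplus y=1-Q_\lambda(1-x,1-y),\qquad \eps=\delta(Q)+4\lambda .
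\]
The operation $\oplus$ on $[0,1]$ has neutral element $0$, and it is nondecreasing and $1$-Lipschitz in each argument. For $x<1$ the maps $y\mapsto x\oplus y$ and $y\mapsto y\oplus x$ are increasing homeomorphisms from $[0,1]$ onto $[x,1]$. By \eqref{lip},
\begin{align}\label{ass}
|(x\oplus y)\oplus z-x\oplus(y\oplus z)|\le\eps .
\end{align}
The \textit{doubling map} $Dx=x\oplus x$ is an increasing homeomorphism of $[0,1]$, with $Dx>x$ on $(0,1)$. Arguments of $\oplus$ which exceed $1$ are understood to be replaced by $1$.

We write $x\approx y$ if $|x-y|\le K\eps$. By \eqref{ass} and the Lipschitz property, any two bracketings of a word of bounded length have values $x\approx y$. The relation $\approx$ will only be chained a bounded number of times.

Now fix a level $a$ with $0<a<1-100\eps$. Define $e\in(0,1)$ by $a\oplus e=a+100\eps$, and set
\[
R(x)=\begin{cases}x\oplus e&\text{if }0\le x\le a,\\ x+100\eps&\text{if }x\ge a.\end{cases}
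\]
The map $R$ is strictly increasing and $1$-Lipschitz on $[0,\infty)$. Because $x\oplus e-x$ is nonincreasing in $x$, we have
\begin{align}\label{Rbound}
R(x)\ge x+100\eps\quad\text{and}\quad R(x)\ge x\oplus e\quad\text{for all }x\ge0 .
\end{align}
With $R^n$ denoting the $n$-th iterate, define
\[
\nu(x)=\min\{n\ge0:R^n(0)\ge x\},\qquad \rho(x,y)=|\nu(x)-\nu(y)| .
\]
The function $\nu$ is nondecreasing, and $\rho$ is a bounded pseudo-metric on $[0,1]$. Both depend on $a$, but the constants $K$ will not. Strict monotonicity of $R$ and \eqref{Rbound} yield
\begin{align}\label{nu}
\nu(R(x))=\nu(x)+1,\qquad \nu(x+t)\le\nu(x)+\lceil t/(100\eps)\rceil\quad(t\ge0).
\end{align}
In particular $\nu(0)=0$ and $\nu(e)=1$. Moreover, if $x\le y$ and $r=\rho(x,y)$, then
\begin{align}\label{steps}
y\le R^{r+1}(x),\qquad\text{and}\qquad R^{r-1}(x)<y\ \text{ if } r\ge1 .
\end{align}

\begin{lemma}\label{count}
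Let $x,y,z\in[0,1]$.
\begin{enumerate}
\item[a)] $\rho(x,y)\le1+|x-y|/(100\eps)$. If $x,y\ge a$, then $|x-y|\le100\eps\,(1+\rho(x,y))$.
\item[b)] $\rho(z\oplus x,z\oplus y)\le1.01\,\rho(x,y)+2$.
\item[c)] If $z\oplus x\le a$ and $z\oplus y\le a$, then $\rho(z\oplus x,z\oplus y)\ge0.99\,\rho(x,y)-2$.
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof.}
Let $x\le y$ and $r=\rho(x,y)$. Part a) is immediate from \eqref{nu} and \eqref{steps}.

For b) note that $z\oplus R(w)\le R(z\oplus w)+\eps$ for all $w\ge0$. For $w\le a$ this follows from \eqref{ass} and \eqref{Rbound}, and for $w\ge a$ from the Lipschitz property and \eqref{Rbound}. As $R$ is increasing and $1$-Lipschitz, induction gives
\[
z\oplus y\le z\oplus R^{r+1}(x)\le R^{r+1}(z\oplus x)+(r+1)\eps .
\]
By \eqref{nu}, $\rho(z\oplus x,z\oplus y)\le r+1+\lceil(r+1)/100\rceil\le1.01r+2$.

For c) we may assume $r\ge1$. If $z\oplus w\le a$, then also $w\le a$, and \eqref{ass} gives $R(z\oplus w)\le z\oplus R(w)+\eps$. By \eqref{steps} this applies to $w=R^i(x)$ for all $i\le r-1$. Hence
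\[
R^{r-1}(z\oplus x)\le z\oplus R^{r-1}(x)+(r-1)\eps\le z\oplus y+(r-1)\eps ,
\]
and $\rho(z\oplus x,z\oplus y)\ge r-1-\lceil(r-1)/100\rceil\ge0.99r-2$. \qed

\medskip
Part a) shows that $x\approx y$ implies $\rho(x,y)\le K$, which we use without further mention. The choice $x=0$ in b) and c) gives
\begin{align}
\nu(z\oplus y)&\le\nu(z)+1.01\,\nu(y)+2,\label{up}\\
\nu(z\oplus y)&\ge\nu(z)+0.99\,\nu(y)-2\quad\text{if } z\oplus y\le a.\label{low}
\end{align}

\subsection{Approximate commutativity}

Lemma \ref{count} concerns multiplication from the left only. The next result removes this asymmetry.

\begin{lemma}\label{comm}
For all $x,y\in[0,1]$ we have $x\oplus y\approx y\oplus x$.
\end{lemma}

\noindent\textbf{Proof.}
Put $a=\max(x,y)$. Both products lie in $[a,1]$, so we may assume $0<a<1-100\eps$. By Lemma \ref{count}\,a) it suffices to show that, for this level $a$,
\begin{align}\label{goal}
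\rho(x\oplus y,y\oplus x)\le K\quad\text{for all }x,y\le a .
\end{align}
Let $L=\nu(a)$. If $L<1000$, then \eqref{goal} follows from \eqref{up}, so let $L\ge1000$. Put $a_j=D^{-j}a$ for $j\ge0$. From \eqref{low} and \eqref{up} we obtain
\[
\nu(a_j)-3\le\frac{\nu(a_{j-1})-3}{1.99},\qquad \nu(a_j)+2\ge\frac{\nu(a_{j-1})+2}{2.01}.
\]
Therefore $\nu(a_5)\le3+L/31\le0.04L$ and $\nu(a_6)>1$. The latter inequality implies $e<a_6$.

\smallskip
\textit{Step 1: multiplication from the right does not contract much.} We claim that
\begin{align}\label{right}
\rho(v\oplus z,v'\oplus z)\ge\tfrac12\rho(v,v')-K\quad\text{for all }v,v',z\le a_5 .
\end{align}
Let $v<v'$, and define $g$ and $h$ by $v'=v\oplus g$ and $g\oplus z=z\oplus h$. Then $0<g\le a_5$. Put $g_0=h_0=0$, $g_i=g_{i-1}\oplus g$ and $h_i=h_{i-1}\oplus h$. Three applications of \eqref{ass} in each step of an induction give
\begin{align}\label{conj}
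|g_i\oplus z-z\oplus h_i|\le3i\eps .
\end{align}
The sequence $g_i$ increases to $1$, because its limit $w$ satisfies $w\oplus g=w$. Let $m$ be the first index with $g_m>a$. By \eqref{low}, $(m-1)(0.99\,\nu(g)-2)\le\nu(g_{m-1})\le L$, and so
\[
m\,(0.99\,\nu(g)-2)\le L+\nu(g)\le1.04L .
\]
On the other hand, \eqref{up} gives $\nu(h_m)\le m(1.01\,\nu(h)+2)$. Together with \eqref{conj} and \eqref{up} this yields
\[
L\le\nu(g_m\oplus z)\le\nu(z\oplus h_m)+1+0.03m\le\nu(z)+m\,(1.03\,\nu(h)+3)+3 ,
\]
whence $0.95L\le m(1.03\,\nu(h)+3)$. Comparing the two bounds we find $\nu(h)\ge0.8\,\nu(g)-K$.

Now $v'\oplus z\approx v\oplus(g\oplus z)=v\oplus(z\oplus h)$, and the right-hand side is at most $a_3$. Lemma \ref{count}\,c) and \eqref{low} therefore give
\[
\rho(v\oplus z,v'\oplus z)\ge0.98\,\nu(h)-K\ge0.78\,\nu(g)-K .
\]
Since $\rho(v,v')\le1.01\,\nu(g)+2$, this proves \eqref{right}.

\smallskip
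\textit{Step 2: small elements almost commute.} Fix $y\le a_6$ and let $\Delta=\sup_{x\le y}\rho(x\oplus y,y\oplus x)$, which is finite. For $x\le y$ put $v=x\oplus y$ and $w=y\oplus x$, so that $v,w\le a_5$. By \eqref{ass},
\[
Dx\oplus y\approx x\oplus v,\qquad x\oplus w\approx v\oplus x,\qquad w\oplus x\approx y\oplus Dx .
\]
The differences $\nu(x\oplus v)-\nu(x\oplus w)$ and $\nu(v\oplus x)-\nu(w\oplus x)$ cannot have opposite signs. Hence, by Lemma \ref{count}\,c) and \eqref{right},
\begin{align*}
\rho(Dx\oplus y,y\oplus Dx)&\ge\rho(x\oplus v,x\oplus w)+\rho(v\oplus x,w\oplus x)-K\\
&\ge1.49\,\rho(v,w)-K .
\end{align*}
If $Dx\le y$, the left-hand side is at most $\Delta$. Otherwise $Dx=y\oplus x'$ for some $x'\le y$. Then $Dx\oplus y\approx y\oplus(x'\oplus y)$ and $y\oplus Dx=y\oplus(y\oplus x')$, so that the left-hand side is at most $1.01\Delta+K$ by Lemma \ref{count}\,b). Taking the supremum over $x$ gives $1.49\Delta\le1.01\Delta+K$, that is, $\Delta\le K$.

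\smallskip
\textit{Step 3: from $a_6$ to $a$.} Suppose that $\rho(x\oplus y,y\oplus x)\le K$ for all $x,y\le a_j$, where $1\le j\le6$. By Step 2 this is true for $j=6$. Let $z\le a_j$. As $e\le a_j$, we have
\[
\rho(e\oplus z,z)\le\rho(e\oplus z,z\oplus e)+\rho(z\oplus e,z)\le K .
\]
For $v\le a$ we have $R(v)\oplus z\approx v\oplus(e\oplus z)$, and Lemma \ref{count}\,b) gives $\rho(R(v)\oplus z,v\oplus z)\le K$. For $v\ge a$ the same bound follows from the Lipschitz property. By \eqref{steps} we conclude that
\begin{align}\label{rightup}
\rho(v\oplus z,v'\oplus z)\le K(\rho(v,v')+1)\quad\text{for all }v,v'\in[0,1].
\end{align}
Any two elements of $[0,a_{j-1}]$ can be written as $Dx$ and $Dy$ with $x,y\le a_j$. The word $xxyy$ is transformed into $yyxx$ by four transpositions of neighbouring letters. For each transposition, rebracket the word so that these two letters are multiplied first and the other letters are attached one at a time. By Lemma \ref{count}\,b) and \eqref{rightup}, the transposition changes $\nu$ by at most $K$. Thus our assumption holds for $j-1$, with a larger absolute constant. Six applications of this argument give \eqref{goal}. \qed

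\medskip
From now on, words of bounded length may be both rebracketed and reordered up to $\approx$. Furthermore, at every level $a$ the doubling map is expanding:
\begin{align}\label{expand}
\rho(Dx,Dy)\ge1.98\,\rho(x,y)-K\quad\text{if }Dx\le a\text{ and }Dy\le a .
\end{align}
Indeed, for $x\le y$ apply Lemma \ref{count}\,c) to the pairs $(x\oplus x,\,x\oplus y)$ and $(y\oplus x,\,y\oplus y)$, and use $x\oplus y\approx y\oplus x$.

\subsection{Construction of the generator}\label{sec:gen}

Put $b_k=D^k(1/2)$ for $k\in\Z$. This sequence is strictly increasing, with limits $0$ and $1$. Let $\Db$ be the set of nonnegative dyadic rationals. For $m\in\Z$ define $G_m:\Db\to[0,1)$ by $G_m(0)=0$ and
\begin{align}
G_m(s)&=D^{-1}G_m(2s)&&\text{if }0<s<2^m,\label{G1}\\
G_m(s)&=b_k\oplus G_m(s-2^k)&&\text{if }2^k\le s<2^{k+1},\ k\ge m.\label{G2}
\end{align}
The recursion terminates. Rule \eqref{G2} deletes a digit $1$ from the binary expansion of $s$, while rule \eqref{G1} preserves the number of these digits and applies only finitely often in a row.

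We have $G_m(2^k)=b_k$ for all $k\in\Z$. Consequently \eqref{G1} also holds for $s\in\{0,2^m\}$, and \eqref{G2} also holds for $s=2^{k+1}$. Moreover, $G_m$ is strictly increasing. To see this, suppose that it is strictly increasing on the points of the grid $2^{m-j}\N_0$ in $[0,2^m]$, which is clear for $j=0$. Then \eqref{G2} extends this property to the whole grid, and \eqref{G1} transfers it to the points of $2^{m-j-1}\N_0$ in $[0,2^m]$.

Let $b_m^{i}$ denote an $i$-fold product of $b_m$, with $b_m^0=0$. For $i\in\N_0$ and $r\in\Db$ we have
\begin{align}\label{per}
G_m(i2^m+r)\approx b_m^{i}\oplus G_m(r)\quad\text{if } i2^m+r\le2^{m+5}.
\end{align}
Indeed, both sides are bracketings of the same word. It consists of at most $32$ letters $b_m$, followed by $G_m(r')$, where $r'$ is the remainder of $r$ modulo $2^m$.

Each $G_m$ is only accurate for arguments of order at most $2^m$. We therefore use a different function on each dyadic block, and define $f:\Db\to[0,1)$ by
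\[
f(0)=0,\qquad f(s)=G_{k-3}(s)\quad\text{if }2^k\le s<2^{k+1},\ k\in\Z .
\]
The function $f$ is strictly increasing, and $f(2^k)=b_k$.

\begin{lemma}\label{add}
For all $s,t\in\Db$ we have $f(s)\oplus f(t)\approx f(s+t)$.
\end{lemma}

\noindent\textbf{Proof.}
We may assume that $2^k\le\max(s,t)<2^{k+1}$ for some $k\in\Z$. Put $a=b_k$. Both sides lie in $[a,1]$, so we may also assume $a<1-100\eps$. We work with the pseudo-metric $\rho$ of this level, and we write $m=k-2$ and $G=G_m$. All arguments below are in $\Db$.

\smallskip
\textit{Step 1: $G$ is almost additive.} Let
\[
E(p,q)=\rho\big(G(p)\oplus G(q),\,G(p+q)\big),\qquad\Delta=\sup_{p,q\le2^m}E(p,q)<\infty .
\]
For $p,q\le2^{m+4}$ write $p=i2^m+p'$ and $q=j2^m+q'$, where $i,j\in\N_0$ and $0\le p',q'<2^m$. By \eqref{per} and Lemma \ref{comm},
\[
G(p)\oplus G(q)\approx b_m^{i+j}\oplus\big(G(p')\oplus G(q')\big),\qquad G(p+q)\approx b_m^{i+j}\oplus G(p'+q').
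\]
Lemma \ref{count}\,b) now gives
\begin{align}\label{E}
E(p,q)\le1.01\Delta+K\quad\text{for all }p,q\le2^{m+4}.
\end{align}
Next let $p,q\le2^m$, $x=G(p)\oplus G(q)$ and $y=G(p+q)$. Then $x,y\le b_{m+1}$, and so $Dx,Dy\le a$. By \eqref{G1} and Lemma \ref{comm}, $Dx\approx G(2p)\oplus G(2q)$. We also have $Dy\approx G(2p+2q)$. For $p+q\le2^m$ this is \eqref{G1}. For $p+q=2^m+r$ with $r>0$ we have $y=b_m\oplus G(r)$, and
\[
Dy\approx b_m^2\oplus G(2r)\approx G(2p+2q).
\]
Hence \eqref{expand} and \eqref{E} yield
\[
1.98\,E(p,q)\le E(2p,2q)+K\le1.01\Delta+K .
\]
It follows that $\Delta\le K$, and by \eqref{E} that $E(p,q)\le K$ for all $p,q\le2^{m+4}$.

\smallskip
\textit{Step 2: the functions $G_l$ are compatible.} Fix $l\le m$, and let
\[
\theta(p)=\rho(G_l(p),G(p)),\qquad\Delta'=\sup_{p\le2^l}\theta(p)<\infty .
\]
Let $p\le15\cdot2^l$. By \eqref{per}, $G_l(2^l+p)\approx b_l\oplus G_l(p)$. By Step 1 and $G(2^l)=b_l$, the value $G(2^l+p)$ is within $\rho$-distance $K$ of $b_l\oplus G(p)$. Thus Lemma \ref{count}\,b) gives
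\begin{align}\label{theta}
\theta(2^l+p)\le1.01\,\theta(p)+K .
\end{align}
For $p\le2^l$ we have $DG_l(p)=G_l(2p)$ and $DG(p)=G(2p)$, and both values are at most $b_{l+1}\le a$. Therefore \eqref{expand} and \eqref{theta} imply
\[
1.98\,\theta(p)\le\theta(2p)+K\le1.01\Delta'+K .
\]
Hence $\Delta'\le K$. At most $15$ applications of \eqref{theta} now show that $\theta(p)\le K$ for all $p\le2^{l+4}$. The constant does not depend on $l$.

\smallskip
\textit{Step 3: conclusion.} If $0<p<2^{k+2}$, then $f(p)=G_l(p)$ for some $l\le m$ with $p<2^{l+4}$. By Step 2, $\rho(f(p),G(p))\le K$ for $p\in\{s,t,s+t\}$. Lemma \ref{count}\,b) and Lemma \ref{comm} then give $\rho(f(s)\oplus f(t),G(s)\oplus G(t))\le K$, and Step 1 yields
\[
\rho\big(f(s)\oplus f(t),f(s+t)\big)\le K .
\]
Both arguments are at least $a$, so the assertion follows from Lemma \ref{count}\,a). \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{gen}.}
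Let $\tau=2^J$, where $J$ is the largest integer with $b_J\le\lambda$. Define $\psi_0$ as the piecewise linear interpolation of $1-f$ on the grid $\tau\N_0$, with $\psi_0(\infty)=0$. This is a decreasing homeomorphism from $[0,\infty]$ onto $[0,1]$. By Lemma \ref{add},
\[
f(s+\tau)-f(s)\le f(\tau)+K\eps\le K\eps\quad\text{for all }s\in\Db .
\]
Rounding $s,t\ge0$ down to the grid therefore changes each of $\psi_0(s)$, $\psi_0(t)$ and $\psi_0(s+t)$ by at most $K\eps$. Lemma \ref{add} now gives $Q_\lambda(\psi_0(s),\psi_0(t))\approx\psi_0(s+t)$. Since $\|Q-Q_\lambda\|_\infty\le\lambda$, the proof is complete. \qed

\section{Measuring Archimedeanity in arbitrary dimension}\label{sec:arch}

Let $C$ be a $d$-dimensional copula, $d\ge2$, with bivariate margin $B(u,v)=C(u,v,1,\dots,1)$. Define the iterates $B_2=B$ and $B_j(u_1,\dots,u_j)=B(B_{j-1}(u_1,\dots,u_{j-1}),u_j)$. Guided by the description of associative $d$-copulas in \cite{stupnanova2011}, we put
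\[
\delta_d(C)=\delta(B)+\|C-B_d\|_\infty .
\]
Then $\delta_2=\delta$, and $\delta_d$ vanishes on $\Ac_d$. For any two copulas we have $\|B_d-B'_d\|_\infty\le(d-1)\|C-C'\|_\infty$, and hence
\begin{align}\label{lipd}
|\delta_d(C)-\delta_d(C')|\le(d+4)\|C-C'\|_\infty .
\end{align}

For $d\ge3$, convexity of a generator does not suffice to produce a copula. We use the following fact [Theorem 2.2 and Proposition 3.1 in \cite{mcneil2009}]. For every random variable $Z$ with values in $(0,\infty)$, the Williamson transform
\begin{align}\label{will}
\psi(t)=\Exp\,(1-t/Z)_+^{d-1}
\end{align}
is the generator of a copula in $\Ac_d$. Let $\psi_0$ be the function of Proposition \ref{gen} for $B$ and $\lambda$, and let $\vect U$ have distribution function $C$. We denote by $A_\lambda(C)$ the Archimedean copula generated by \eqref{will} with
\[
Z=\psi_0^{-1}(U_1)+\dots+\psi_0^{-1}(U_d).
\]

\begin{theorem}\label{maind}
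There is an absolute constant $K_0$ such that, with $K_d=K_010^d$, every $d$-dimensional copula $C$ satisfies $\|C-A_\lambda(C)\|_\infty\le K_d(\delta_d(C)+\lambda)$ for all $\lambda\in(0,1)$. In particular,
\[
\frac{\delta_d(C)}{d+4}\le\dist(C,\Ac_d)\le K_d\,\delta_d(C).
\]
\end{theorem}

\noindent\textbf{Proof.}
The lower bound follows from \eqref{lipd}. For the upper bound, $d-1$ applications of Proposition \ref{gen} give
\[
\eta:=\sup_{\vect x\in[0,\infty)^d}\big|C(\psi_0(x_1),\dots,\psi_0(x_d))-\psi_0(x_1+\dots+x_d)\big|\le Kd\,(\delta_d(C)+\lambda).
\]
Fix $t>0$. We show below that there is a signed measure $\mu$ on $[0,\infty)^d$, of total variation at most $9^d$, such that
\begin{align}\label{mu}
\mu([\vect 0,\vect x])=\Big(1-\frac{t}{x_1+\dots+x_d}\Big)_+^{d-1}\quad\text{for all }\vect x\in[0,\infty)^d .
\end{align}
By Fubini's theorem, every random vector $\vect Y$ in $[0,\infty)^d$ then satisfies
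\begin{align}\label{fub}
\Exp\Big(1-\frac{t}{Y_1+\dots+Y_d}\Big)_+^{d-1}=\int\Prob(\vect Y\ge\vect x)\,\mu(d\vect x).
\end{align}
First take independent exponential variables $Y_j$ with rate $p>0$. The left-hand side equals
\[
\int_t^\infty\frac{p^d(r-t)^{d-1}}{(d-1)!}\exp(-pr)\,dr=\exp(-pt),
\]
and the right-hand side equals $\int\exp(-p(x_1+\dots+x_d))\,\mu(d\vect x)$. By uniqueness of Laplace transforms, the image of $\mu$ under $\vect x\mapsto x_1+\dots+x_d$ is the unit mass at $t$. Next take $Y_j=\psi_0^{-1}(U_j)$ in \eqref{fub}. We obtain
\[
\psi(t)-\psi_0(t)=\int\big\{C(\psi_0(x_1),\dots,\psi_0(x_d))-\psi_0(x_1+\dots+x_d)\big\}\,\mu(d\vect x).
\]
Hence $\|\psi-\psi_0\|_\infty\le9^d\eta$. The Lipschitz property of $C$ and \eqref{arch} now give
\[
\|C-A_\lambda(C)\|_\infty\le\eta+(d+1)9^d\eta\le K10^d(\delta_d(C)+\lambda).
\]

It remains to construct $\mu$. By scaling we may take $t=1$. Let $\chi(r)=(1-1/r)_+^{d-1}$ with $\chi(0)=0$, and let $m_k$ be the $k$-th distributional derivative of $\chi$, for $1\le k\le d$. These are signed measures on $[1,\infty)$ with density $\chi^{(k)}$ on $(1,\infty)$, and the only atom is $m_d(\{1\})=(d-1)!$. For $J\subset\{1,\dots,d\}$ with $|J|=k\ge1$, let $\mu_J$ be the mixture of the uniform distributions on the simplices
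\[
\Big\{\vect y\ge\vect 0:\ \sum_{j\in J}y_j=r,\ y_j=0\text{ for }j\notin J\Big\}
\]
with respect to $r^{k-1}m_k(dr)/(k-1)!$. Then $\mu_J([\vect 0,\vect x])$ is the $m_k$-integral of the convolution of the indicators of the intervals $[0,x_j]$, $j\in J$. This integral is an iterated difference of $\chi$, that is,
\[
\mu_J([\vect 0,\vect x])=\sum_{I\subset J}(-1)^{|J\setminus I|}\chi\Big(\sum_{j\in I}x_j\Big).
\]
Consequently $\mu=\sum_{J\ne\emptyset}\mu_J$ satisfies \eqref{mu}. Finally, expanding $\chi(r)=\sum_i\binom{d-1}{i}(-r)^{-i}$ for $r>1$ gives
\[
\int_1^\infty\frac{r^{k-1}|\chi^{(k)}(r)|}{(k-1)!}\,dr\le\sum_{i=1}^{d-1}\binom{d-1}{i}\binom{i+k-1}{k-1}\le2^{k-1}3^{d-1}.
\]
The total variation of $\mu$ is therefore at most $1+3^{d-1}\sum_{k=1}^d\binom dk2^{k-1}\le9^d$. \qed

\section{Finite sample guarantees}\label{sec:stat}

Let $\vect X_1,\dots,\vect X_n$ be independent with distribution function $F$, continuous margins and copula $C$. Let $F_n$ be the empirical distribution function and $C_n$ the empirical copula. The checkerboard copula $\hat C_n$ is the multilinear interpolation of $C_n$ on the grid $\{0,1/n,\dots,1\}^d$. It is almost surely a copula, and $\|\hat C_n-C_n\|_\infty\le d/n$.

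On the grid, the Lipschitz property of $C$ gives $|\hat C_n-C|\le(d+1)\|F_n-F\|_\infty$. By monotonicity, at most $d/n$ has to be added between the grid points. \cite{kiefer1961} showed that $\Prob(\sqrt n\|F_n-F\|_\infty>t)\le c\exp(-t^2)$, with $c$ depending only on $d$. Hence there is a constant $c_d\ge1$ such that, for all $n$, $C$ and $t>0$,
\begin{align}\label{dkw}
\Prob\big(\sqrt n\|\hat C_n-C\|_\infty>t\big)\le c_d\exp(-t^2/c_d).
\end{align}
Put $q_\alpha=\{c_d\log(c_d/\alpha)\}^{1/2}$, and reject the hypothesis $C\in\Ac_d$ whenever
\begin{align}\label{test}
\sqrt n\,\delta_d(\hat C_n)>(d+4)\,q_\alpha .
\end{align}

\begin{theorem}\label{minimax}
Let $\alpha,\beta>0$ with $\alpha+\beta<1$, and let $n\ge1$.
\begin{enumerate}
\item[a)] The test \eqref{test} has level $\alpha$ on $\Ac_d$.
\item[b)] Its power is at least $1-\beta$ against every copula $C$ with
\[
\sqrt n\,\dist(C,\Ac_d)>K_d(d+4)(q_\alpha+q_\beta).
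\]
\item[c)] There is a constant $c>0$, depending only on $\alpha$ and $\beta$, such that every test of level $\alpha$ on $\Ac_d$ has power less than $1-\beta$ against some copula $C$ with $\sqrt n\,\dist(C,\Ac_d)\ge c$.
\end{enumerate}
\end{theorem}

\noindent\textbf{Proof.}
Part a) follows from \eqref{lipd} and \eqref{dkw}. In the situation of b), Theorem \ref{maind} gives $\sqrt n\,\delta_d(C)>(d+4)(q_\alpha+q_\beta)$. By \eqref{lipd}, the test then rejects on the event $\sqrt n\|\hat C_n-C\|_\infty\le q_\beta$, which has probability at least $1-\beta$.

For c) let $g(u,v)=uv(1-u)(1-v)(u-v)$ and
\[
C_\theta(\vect u)=\{u_1u_2+\theta g(u_1,u_2)\}\,u_3\cdots u_d .
\]
Since $|\partial_1\partial_2g|\le2$, this is a copula for $0\le\theta\le1/2$, and $C_0\in\Ac_d$. Archimedean copulas are symmetric and $g$ is antisymmetric, so $\dist(C_\theta,\Ac_d)\ge\theta\|g\|_\infty$. For $\theta=\theta_0/\sqrt n$, the $\chi^2$-divergence between the laws of $n$ observations from $C_\theta$ and from $C_0$ is at most $(1+4\theta^2)^n-1\le\exp(4\theta_0^2)-1$. If $\theta_0$ is small enough, their total variation distance is less than $1-\alpha-\beta$, and c) follows with $c=\theta_0\|g\|_\infty$. \qed

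\medskip
The critical value in \eqref{test} is conservative. For $d=2$, \cite{buecher2012} compare $\sqrt n\,\delta(C_n)$ with a multiplier bootstrap quantile, and they show that this test has asymptotic level $\alpha$ under a smoothness condition. The next result shows that their test attains the optimal rate of Theorem \ref{minimax}, without any smoothness of the alternative.

\begin{cor}
Let $d=2$. Consider the Kolmogorov-Smirnov tests for associativity and for Archimedeanity of \cite{buecher2012}, with multipliers $\xi_i$ uniformly distributed on $\{0,2\}$ and with uniformly bounded estimators of the partial derivatives. If $r_n\to\infty$, their power tends to $1$ uniformly over all copulas $C$ with $\sqrt n\,\dist(C,\Ac_2)\ge r_n$.
\end{cor}

\noindent\textbf{Proof.}
Both test statistics are at least $\sqrt n\,\delta(C_n)$. By \eqref{lip}, Theorem \ref{main} and \eqref{dkw}, this is at least $r_n/K-O_\Prob(1)$, uniformly over the copulas in question. The bootstrap process is a sum of twelve terms. Each of them is a bounded factor times a value of the process $n^{-1/2}\sum_i(\xi_i/\bar\xi_n-1)\ind\{\vect X_i\le\vect x\}$, where $\bar\xi_n$ is the mean of the multipliers. The supremum norm of this process is at most
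\[
\frac{2}{\bar\xi_n}\,\sup_{\vect x}\Big|n^{-1/2}\sum_{i=1}^n(\xi_i-1)\ind\{\vect X_i\le\vect x\}\Big| .
\]
The variables $\xi_i-1$ are random signs, and quadrants form a VC class. Hence the conditional expectation of the last supremum, given the data, is bounded by an absolute constant [Corollary 2.2.8 and Theorem 2.6.4 in \cite{vaart1996}]. As $\bar\xi_n\to1$ in probability, Markov's inequality shows that the bootstrap quantiles are $O_\Prob(1)$ uniformly in $C$. \qed

\medskip
Finally, the construction of Sections \ref{sec:gen} and \ref{sec:arch} can be applied to the data.

\begin{cor}
For $n\ge2$ the rank-based estimator $\hat A_n=A_{1/n}(\hat C_n)$ takes its values in $\Ac_d$. There is a constant $c_d'$, depending only on $d$, such that for every copula $C$
\[
\Exp\|\hat A_n-C\|_\infty\le c_d'\big\{\dist(C,\Ac_d)+n^{-1/2}\big\}.
\]
\end{cor}

\noindent\textbf{Proof.}
By Theorem \ref{maind} and \eqref{lipd},
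\[
\|\hat A_n-\hat C_n\|_\infty\le K_d\big\{(d+4)\big(\dist(C,\Ac_d)+\|\hat C_n-C\|_\infty\big)+1/n\big\}.
\]
The assertion follows from the triangle inequality and \eqref{dkw}. \qed

\begin{remark}~

(a) Minimum distance procedures also attain the rate $n^{-1/2}$, but they require an optimization over all generators. Theorem \ref{maind} shows that the explicit statistic $\delta_d(\hat C_n)$ is equivalent to $\dist(\hat C_n,\Ac_d)$ for every sample, and that $A_\lambda$ replaces the optimization at the cost of a constant factor.

(b) The closure of $\Ac_d$ is the set $\{\delta_d=0\}$. In particular, associative ordinal sums have distance zero from $\Ac_2$ and are not among the alternatives considered in this section.

(c) The constants produced by the proofs are large, and we have not tried to optimize them. We do not know the best constant in Theorem \ref{main}, nor whether $K_d$ must grow exponentially with $d$.
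\end{remark}

\end{document}
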